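\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\cpc}{Cap}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Domination of nonlocal Schr\"odinger semigroups]{Pointwise domination of nonlocal Schr\"odinger semigroups at the spectral rate}
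\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any symmetric L\'evy process whose density $p_t$ is bounded for large $t$. Kill it outside an open set and by a nonnegative potential, and let $\lambda$ be the bottom of the resulting spectrum. We prove that the killed heat kernel is at most $e^{-\lambda t+o(t)}$ times the free one, uniformly in both space variables. The correction is explicit and involves only $p_t(0)$. When $p_t(0)$ is doubling, the survival probability is at most a constant times $e^{-\lambda t}p_t(0)^{-1/2}$. For every such process in dimension $d\ge2$ we construct an open set on which this order is attained. We also show that eigenfunctions below the essential spectrum decay at least as fast as a free resolvent kernel, whatever the L\'evy measure and the behavior of the potential at infinity. The upper bounds come from an energy estimate whose weight is a quotient of two free heat kernels.
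\end{abstract}

\maketitle

\section{Introduction}

Let $X_t$ be a symmetric L\'evy process in $\R^d$ with Gaussian covariance $Q$ and L\'evy measure $\nu$. Its generator $\gen$ is the Fourier multiplier with symbol $-\Psi$, where
\[
 \Psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\int_{\R^d\setminus\{0\}}(1-\cos(\xi\cdot z))\,\nu(dz).
\]
The choice $\Psi(\xi)=|\xi|^\alpha$ gives the isotropic $\alpha$-stable process, and for $\alpha=2$ a Brownian motion. We write $P_t(x,dy)$ for the transition kernel, and we call
\[
 \varrho(t)=(2\pi)^{-d}\int_{\R^d}e^{-t\Psi(\xi)}\,d\xi\in(0,\infty]
\]
the \emph{return density}. If $\varrho(t)<\infty$, then $X_t-X_0$ has a continuous density $p_t$, and $\varrho(t)=p_t(0)$.

Let $D\subseteq\R^d$ be a nonempty open set with exit time $\tau_D$, and let $V$ be a nonnegative, locally bounded Borel function on $D$. Set
\[
 M_t=\exp\Bigl(-\int_0^tV(X_u)\,du\Bigr)\ind_{\{\tau_D>t\}},\qquad P_t^Mf(x)=\ex^x[M_tf(X_t)].
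\]
Let $\lambda_M$ be the bottom of the spectrum of $-\gen+V$ on $D$, so that $\|P_t^M\|_{2\to2}=e^{-\lambda_Mt}$. The question is how much pointwise information this single number contains.

For Brownian motion the answer is classical. Simon \cite{Sim} bounded $P_t^M\ind$ by $e^{-\lambda_Mt}$ times a power of $t$. Ouhabaz \cite{Ouh} proved Gaussian bounds for the kernel of $P_t^M$ which retain the factor $e^{-\lambda_Mt}$. Vogt \cite{Vog} lowered the power in Simon's bound to $t^{d/4}$. The usual tool for diffusions is conjugation by exponential weights, which is unavailable when the jumps have no exponential moments.

For jump processes, sharp large time kernel estimates are known in bounded smooth sets; see \cite{CKS10} for the stable case. General open sets were treated recently by Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW}. Assuming that $X_t$ eventually has a square integrable density, they proved
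\begin{equation}\label{eq:kmpw}
 \limsup_{t\to\infty}t^{-1}\log P_t^M\ind(x)\le-\lambda_M,
\end{equation}
with equality and a true limit under irreducibility. For the isotropic stable process they obtained the correction $t^{d/(2\alpha)+d/2}$. They also announced that it can be reduced to $t^{d/(2\alpha)}$, and that this exponent is optimal when potentials are allowed. Finally, they put forward the expectation that $\lambda_M$ controls the heat kernel itself in unbounded sets.

Our main result gives such an upper bound for every process covered by \cite{KMPW}. It says that, up to an explicit subexponential factor, an arbitrary killing is pointwise at least as effective as killing at the constant rate $\lambda_M$. Let $\Theta_t$ be the least number such that
\[
 P_t^M(x,dy)\le\Theta_t\,P_t(x,dy)\qquad\text{for all }x\in D.
\]
Thus $\Theta_t$ is the (essential) supremum, over $x$ and $y$, of the survival probability of the bridge from $x$ to $y$ in time $t$.

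\begin{theorem}\label{thm:main}
Let $X_t$ be a symmetric L\'evy process in $\R^d$ with $\varrho(s)<\infty$ for some $s>0$. Then, for all $D$ and $V$ and all $t\ge2s$,
\begin{equation}\label{eq:main}
 e^{-\lambda_Mt}\max\Bigl\{1,\frac1{|D|\,\varrho(t)}\Bigr\}\le\Theta_t\le e^{-\lambda_M(t-2s)}\Bigl(\frac{\varrho(s)}{\varrho(t/2)}\Bigr)^2 .
\end{equation}
In particular $t^{-1}\log\Theta_t\to-\lambda_M$. For every $\mu<\lambda_M$ there is a constant $C$, depending only on the process, $\mu$ and $\lambda_M$, such that
\begin{equation}\label{eq:dom}
 P_t^M(x,dy)\le Ce^{-\mu t}P_t(x,dy)\qquad\text{for all }t\ge0\text{ and }x\in D.
\end{equation}
\end{theorem}

Integrating \eqref{eq:dom} in $y$ gives \eqref{eq:kmpw}. Integrating it in $t$ bounds the Green kernel of $(X_t,M_t)$ by the free $\mu$-resolvent kernel. The theorem also shows that, in the irreducible case, conditioning on survival multiplies the probability of any event $\{X_t\in A\}$ by at most $e^{o(t)}$.

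The L\'evy measure may be singular, lacunary or without any moments, and the dimension enters only through $\varrho$. For every process, the worst correction $e^{\lambda_Mt}\Theta_t$ lies between constant multiples of $\varrho(t)^{-1}$ and $\varrho(t)^{-2}$. Hence it is polynomially bounded for all $D$ and $V$ if and only if $1/\varrho(t)$ is.

The idea of the proof is to replace exponential weights by the quotient of a backward and a forward free heat kernel. When the weighted $L^2$ norm of a solution is differentiated, the error terms combine into the generator applied to the geometric mean of the two kernels. A correlation inequality bounds this expression in terms of $\varrho'/\varrho$. Small and large jumps are never separated.

One application concerns eigenfunctions. Their decay for L\'evy operators has been studied since the work of Carmona, Masters and Simon \cite{CMS}, mostly for confining potentials or potentials with a limit at infinity, and under regularity assumptions on $\nu$; see \cite{KL,KSS}. The next result is an analogue of Agmon's theorem \cite{Agm} which needs none of these conditions. It covers, for instance, many-body operators with bounded pair interactions.

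\begin{theorem}\label{thm:agmon}
Assume $\varrho(s)<\infty$. Let $\Sigma\in[0,\infty]$ be the bottom of the essential spectrum of $-\gen+V$ on $D$, and let $\ph\in L^2(D)$ be an eigenfunction with eigenvalue $E<\Sigma$. Then for every $\mu\in(0,\Sigma-E)$ there is $C$ such that
\[
 |\ph(x)|\le C\int_s^\infty e^{-\mu t}p_t(x)\,dt\qquad\text{for almost every }x\in D.
\]
\end{theorem}

The method gives the exact order of the correction when the return density is \emph{doubling}, that is, when for some $s>0$ and $K\ge1$,
\begin{equation}\label{eq:doubling}
 \varrho(t)\le K\varrho(2t)<\infty\qquad\text{for all }t\ge s.
\end{equation}

\begin{theorem}\label{thm:doubling}
Assume \eqref{eq:doubling}. Then for all $D$ and $V$, all $t\ge s$ and all $x\in D$,
\begin{align}
 P_t^M(x,dy)&\le K^2e^{-\lambda_M(t-2s)}\,\frac{\varrho(s)}{\varrho(t)}\;p_{2t}(y-x)\,dy,\label{eq:kernel}\\
 P_t^M\ind(x)&\le Ke^{-\lambda_M(t-s)}\Bigl(\frac{\varrho(s)}{\varrho(t)}\Bigr)^{1/2}.\label{eq:survival}
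\end{align}
\end{theorem}

For the isotropic stable process, \eqref{eq:survival} with $s=1/\lambda_M$ is the Euclidean bound announced in \cite{KMPW}. Both estimates are attained for \emph{every} doubling process, and for $d\ge2$ no potential is needed.

\begin{theorem}\label{thm:optimal}
Let $\lambda>0$ and assume \eqref{eq:doubling} with $s=1/\lambda$. There are an open set $D$ and a bounded $V\ge0$ such that $\lambda_M=\lambda$ and, for all $t\ge1/\lambda$,
\[
 \sup_{x\in D}P_t^M\ind(x)\asymp e^{-\lambda t}\Bigl(\frac{\varrho(1/\lambda)}{\varrho(t)}\Bigr)^{1/2},\qquad
 \|P_t^M\|_{1\to\infty}\asymp e^{-\lambda t}\varrho(1/\lambda),
\]
with constants depending only on $K$. If $\int(1+\Psi(\xi))^{-1}d\xi=\infty$, which is always so for $d\ge2$, one can take $V=0$.
\end{theorem}

In particular, Vogt's exponent $d/4$ and the stable exponent $d/(2\alpha)$ are optimal for $\sup_x\pr^x(\tau_D>t)$ itself, in every dimension $d\ge2$.

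\begin{remark}
The set in Theorem~\ref{thm:optimal} is not connected. Our two-sided statements concern suprema over the space variables; we do not claim a matching lower bound at each pair of points of a given set. We also do not know whether the square in \eqref{eq:main} can be removed without changing the time of the free kernel.
\end{remark}

\subsection{Origin of the tools}
Weighted energy estimates go back to Aronson \cite{Aro} and Davies \cite{Dav}; nonlocal versions are in \cite{CKS87,KW}. The correlation inequality of Lemma~\ref{lem:rsd} is due to Regev and Stephens-Davidowitz \cite{RSD} for flat tori. Price \cite{Pri} carried it over to finite abelian groups, and the proof of \eqref{eq:price} is his. We derive the version we need by Ginibre's duplication of variables \cite{Gin}. It plays the role of a Li--Yau inequality; compare \cite{BHL,WZ}. Ground states built from time integrals of $p_t$ appear in \cite{BDK}. Replacing a potential by many small holes is the ``crushed ice'' construction of \cite{Kac,RT}.

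\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main} and~\ref{thm:agmon} are proved in Section~\ref{sec:general}, and Theorems~\ref{thm:doubling} and~\ref{thm:optimal} in Section~\ref{sec:doubling}. Examples are collected in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy processes}
We assume throughout that $\varrho(s)<\infty$ for some $s>0$. By Plancherel's theorem this is the density hypothesis of \cite{KMPW}. It implies that $\Psi(\xi)\to\infty$ as $|\xi|\to\infty$, by the Riemann--Lebesgue lemma. The function $\varrho$ is nonincreasing. For every $\eps>0$ we have $\varrho(t)\ge(2\pi)^{-d}e^{-\eps t}|\{\Psi\le\eps\}|$, and the last set is a neighborhood of $0$. Hence
\begin{equation}\label{eq:subexp}
 \lim_{t\to\infty}t^{-1}\log\varrho(t)=0.
\end{equation}
When $\varrho(t)<\infty$ we put $r_t=p_t/\varrho(t)$. Then $r_t\le r_t(0)=1$, and
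\begin{equation}\label{eq:norms}
 \int r_t=\frac1{\varrho(t)},\qquad\int r_t^2=\frac{\varrho(2t)}{\varrho(t)^2}.
\end{equation}

\subsection{Dirichlet forms}
For $f\in L^2(\R^d)$ let
\[
 \form(f)=(2\pi)^{-d}\int\Psi|\hat f|^2=\lim_{\delta\to0^+}\delta^{-1}\langle f,f-P_\delta f\rangle\in[0,\infty],
\]
and let $\form_M(f)=\form(f)+\int Vf^2$. Then $\lambda_M$ is the infimum of $\form_M(f)$ over $f\in C_c^\infty(D)$ with $\|f\|_2=1$.

\subsection{Killed processes}
We set $P_t^M(x,\cdot)=0$ for $x\notin D$. The following facts are standard \cite{FOT}. The kernels $P_t^M$ form a semigroup, and $0\le P_t^M(x,dy)\le P_t(x,dy)$. The measure $P_t^M(x,dy)\,dx$ is symmetric. On $L^2(\R^d)$ the operators $P_t^M$ are strongly continuous in $t>0$ and have norm $e^{-\lambda_Mt}$. When $V=0$ we write $P_t^D$ and $\lambda_D$.

\subsection{Notation}
Functions are real-valued unless stated otherwise, $|A|$ is Lebesgue measure, and $\langle f,g\rangle=\int fg$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

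\section{General L\'evy processes}\label{sec:general}

We dispose of the lower bound in \eqref{eq:main} first. Sections~\ref{sec:rsd} and~\ref{sec:energy} contain the two ingredients of the upper bound: a correlation inequality for the free density, and an energy estimate for bounded generators. They are combined in Section~\ref{sec:upper}. Eigenfunctions are treated in Section~\ref{sec:agmon}.

\subsection{Lower bound}
The kernel $P_t^M$ lives on $D\times D$, and $p_t\le\varrho(t)$. Therefore
\[
 e^{-\lambda_Mt}=\|P_t^M\|_{2\to2}\le\Theta_t\,\|\ind_DP_t\ind_D\|_{2\to2}\le\Theta_t\min\{1,|D|\varrho(t)\}.
\]
This is the first inequality in \eqref{eq:main}.

\subsection{A correlation inequality}\label{sec:rsd}

\begin{lemma}\label{lem:rsd}
Let $\Phi$ be the characteristic exponent of a symmetric L\'evy process, and suppose that $e^{-\Phi}$ is integrable. Let $q$ be the continuous density with $\hat q=e^{-\Phi}$, and put $\bar q=q/q(0)$. Then $0<\bar q\le1$ and
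\begin{equation}\label{eq:rsd}
 q(x+z)\,q(x-z)\ge\bar q(z)^2\,q(x)^2,\qquad x,z\in\R^d.
\end{equation}
Moreover, for every symmetric probability measure $\pi$,
\begin{equation}\label{eq:price}
 \frac{q*\pi(x)}{q*\pi(0)}\ge\bar q(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be the L\'evy measure of $\Phi$, and put $c_\xi(z)=1-\cos(\xi\cdot z)$. We have $c_{\xi+\eta}+c_{\xi-\eta}=2c_\xi+2c_\eta-2c_\xi c_\eta$, and the Gaussian part of $\Phi$ obeys the parallelogram law. Hence
\[
 k(\xi,\eta):=e^{-\Phi(\xi+\eta)-\Phi(\xi-\eta)}=e^{-2\Phi(\xi)}e^{-2\Phi(\eta)}\exp\Bigl(2\int c_\xi c_\eta\,dn\Bigr).
\]
By the Schur product theorem, $k$ is a positive semidefinite kernel. It is also continuous and integrable on $\R^{2d}$. So
\[
 \Gamma(v,w)=\iint k(\xi,\eta)\,e^{i\xi\cdot v}e^{-i\eta\cdot w}\,d\xi\,d\eta
\]
is positive semidefinite too. Taking $\xi+\eta$ and $\xi-\eta$ as new variables, we get
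\[
 \Gamma(v,w)=2^{-d}(2\pi)^{2d}\,q\Bigl(\frac{v-w}2\Bigr)\,q\Bigl(\frac{v+w}2\Bigr).
\]
The inequality $\Gamma(v,w)^2\le\Gamma(v,v)\Gamma(w,w)$, with $v=x+z$ and $w=x-z$, is \eqref{eq:rsd}.

Fourier inversion gives $\bar q\le1$. Taking $z=x$ in \eqref{eq:rsd} gives $\bar q(2x)\ge\bar q(x)^4$. As $\bar q$ is positive near $0$, it is positive everywhere. Finally, by \eqref{eq:rsd} and the inequality of arithmetic and geometric means,
\[
 q*\pi(x)=\int\frac{q(x+z)+q(x-z)}2\,\pi(dz)\ge q(x)\int\bar q\,d\pi=\bar q(x)\,(q*\pi)(0).\qedhere
\]
\end{proof}

Applied to $q=p_s$, the lemma shows that $p_s>0$ and that
\begin{equation}\label{eq:mono}
 r_s\le r_u\quad(s\le u),\qquad r_s(x-y)\ge r_s(x)^2r_s(y)^2 .
\end{equation}
For the second inequality we used $r_s(x+y)\le1$.

\subsection{A weighted energy estimate}\label{sec:energy}
Let $m$ be a finite symmetric measure on $\R^d$, and let
\[
 Af(x)=\int(f(x+z)-f(x))\,m(dz).
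\]
Let $J$ be a kernel such that $0\le J(x,dy)\le m(dy-x)$ and $J(x,dy)\,dx$ is symmetric. Then $S=J-m(\R^d)I$ is a bounded self-adjoint operator on $L^2(\R^d)$. Suppose that $\langle Sf,f\rangle\le-\gamma\|f\|_2^2$ for all $f$.

\begin{lemma}\label{lem:energy}
Let $v\mapsto a_v$ and $v\mapsto b_v$ be $C^1$ maps from $[0,t]$ to $C_b(\R^d)$, bounded below by a positive constant. Suppose that, for a continuous function $\kappa$ on $[0,t]$,
\[
 \partial_va_v=Aa_v,\qquad\partial_vb_v=-Ab_v,\qquad-A\sqrt{a_vb_v}\le\kappa(v)\sqrt{a_vb_v}.
\]
Then for all $f,g\in L^2(\R^d)$,
\[
 |\langle e^{tS}f,g\rangle|\le\exp\Bigl(-\gamma t+\int_0^t\kappa(v)\,dv\Bigr)\Bigl(\int f^2\,\frac{b_0}{a_0}\Bigr)^{1/2}\Bigl(\int g^2\,\frac{a_t}{b_t}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $F=e^{vS}f$, $w=b_v/a_v$ and $\phi=F/a_v$, and omit the index $v$. Then
\[
 \frac d{dv}\int F^2w=2\langle SF,Fw\rangle+\int F^2\,\partial_vw .
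\]
By the symmetry of $J$,
\begin{align*}
 &2\langle SF,Fw\rangle-2\langle S(F\sqrt w),F\sqrt w\rangle\\
 &\qquad=\iint F(x)F(y)\bigl(\sqrt{w(x)}-\sqrt{w(y)}\bigr)^2J(x,dy)\,dx\\
 &\qquad=\iint\phi(x)\phi(y)\bigl(\sqrt{a(y)b(x)}-\sqrt{a(x)b(y)}\bigr)^2J(x,dy)\,dx .
\end{align*}
Use $2\phi(x)\phi(y)\le\phi(x)^2+\phi(y)^2$, then symmetry, and then the bound on $J$. The last integral is at most
\[
 \int\phi(x)^2\int\bigl(\sqrt{a(x+z)b(x)}-\sqrt{a(x)b(x+z)}\bigr)^2m(dz)\,dx .
\]
Expanding the square, we see that the inner integral equals $bAa+aAb-2\sqrt{ab}\,A\sqrt{ab}$. On the other hand,
\[
 F^2\,\partial_vw=-\phi^2\,(aAb+bAa).
\]
These terms cancel. Since $\phi^2ab=F^2w$, we are left with
\[
 \frac d{dv}\int F^2w\le-2\gamma\int F^2w-2\int\phi^2\sqrt{ab}\,A\sqrt{ab}\le2(\kappa-\gamma)\int F^2w .
\]
Integrate in $v$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Upper bound}\label{sec:upper}
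All our upper bounds follow from the next statement.

\begin{proposition}\label{prop:upper}
Let $0<s\le u$ with $\varrho(s)<\infty$, and let $t>0$. For every $x\in D$,
\begin{align}
 P_{t+2s}^M(x,dy)&\le e^{-\lambda_Mt}\,\frac{\varrho(s)\varrho(u)}{\varrho(u+t/2)^2}\;p_{t+s+u}(y-x)\,dy,\label{eq:a}\\
 P_{t+s}^M\ind(x)&\le e^{-\lambda_Mt}\,\frac{\sqrt{\varrho(s)\varrho(u)}}{\varrho(u+t)}.\label{eq:b}
\end{align}
\end{proposition}

\begin{proof}
Write $f_x=p_s(\cdot-x)$. By the semigroup property and $P_s^M\le P_s$,
\begin{equation}\label{eq:reduce}
 P_{t+2s}^M(x,dy)\le\langle P_t^Mf_x,f_y\rangle\,dy,\qquad P_{t+s}^M\ind(x)\le\int P_t^Mf_x .
\end{equation}

\textbf{Step 1:} Bounded generators.

For $\delta>0$ we use the setting of Section~\ref{sec:energy} with
\[
 m=\frac{P_\delta(0,\cdot)}{\delta},\qquad J=\frac{P_\delta^M}{\delta},\qquad S=\frac{P_\delta^M-I}{\delta},\qquad\gamma=\frac{1-e^{-\lambda_M\delta}}{\delta}.
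\]
The operator $e^{tS}$ is the average of $(P_\delta^M)^N$, where $N$ is a Poisson variable with mean $t/\delta$. So $e^{tS}\to P_t^M$ strongly as $\delta\to0$. Also $\gamma\to\lambda_M$.

Let $q_v=e^{vA}p_u$. Its Fourier transform is $\exp(-u\Psi-v(1-e^{-\delta\Psi})/\delta)$. Thus Lemma~\ref{lem:rsd} applies to $q_v$, and $q_v\to p_{u+v}$ uniformly as $\delta\to0$, by dominated convergence. By \eqref{eq:price}, $\bar q_v$ is nondecreasing in $v$. The function $\ell(v)=-\log q_v(0)$ satisfies
\[
 \ell'(v)=-\frac{Aq_v(0)}{q_v(0)}=\int(1-\bar q_v)\,dm .
\]

\textbf{Step 2:} The weights.

Fix $x,y\in\R^d$ and $\eps>0$, and set
\[
 a_v=q_v(\cdot-x)+\eps,\qquad b_v=q_{t-v}(\cdot-y)+\eps .
\]
Since $\sqrt{(c+\eps)(c'+\eps)}\ge\sqrt{cc'}+\eps$ for $c,c'\ge0$, inequality \eqref{eq:rsd} gives
\[
 \sqrt{a_v(\cdot+z)\,a_v(\cdot-z)}\ge\bar q_v(z)\,a_v .
\]
The same holds for $b_v$, with $\bar q_{t-v}$ in place of $\bar q_v$. Hence $G=\sqrt{a_vb_v}$ satisfies
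\[
 \frac{G(\cdot+z)+G(\cdot-z)}2\ge\sqrt{\bar q_v(z)\bar q_{t-v}(z)}\;G\ge\bar q_{\min\{v,t-v\}}(z)\,G .
\]
Integrating against the symmetric measure $m$, we get $-AG\le\kappa(v)G$ with $\kappa(v)=\ell'(\min\{v,t-v\})$. Note that
\[
 \exp\int_0^t\kappa(v)\,dv=\Bigl(\frac{q_0(0)}{q_{t/2}(0)}\Bigr)^2 .
\]

\textbf{Step 3:} Proof of \eqref{eq:a}.

Put $\theta=\varrho(s)/\varrho(u)$. By \eqref{eq:mono}, $f_x\le\theta a_0$ and $f_y\le\theta b_t$. Therefore
\[
 \int f_x^2\,\frac{b_0}{a_0}\le\theta\int f_xb_0=\theta\bigl(p_s*q_t(y-x)+\eps\bigr),
\]
and $\int f_y^2\,a_t/b_t$ obeys the same bound. Apply Lemma~\ref{lem:energy} and let $\eps\to0$:
\[
 \langle e^{tS}f_x,f_y\rangle\le e^{-\gamma t}\Bigl(\frac{q_0(0)}{q_{t/2}(0)}\Bigr)^2\theta\;p_s*q_t(y-x).
\]
Letting $\delta\to0$ and using \eqref{eq:reduce}, we obtain \eqref{eq:a}.

\textbf{Step 4:} Proof of \eqref{eq:b}.

Keep $a_v$, but take $b_v=1$. Since $\sqrt{\bar q_v}\ge\bar q_v$, the argument of Step~2 now allows $\kappa=\ell'$. For a ball $B$, Lemma~\ref{lem:energy} gives
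\[
 \langle e^{tS}f_x,\ind_B\rangle\le e^{-\gamma t}\,\frac{q_0(0)}{q_t(0)}\,\theta^{1/2}\,(1+\eps|B|)^{1/2}.
\]
Let $\eps\to0$, then $\delta\to0$, then $B\uparrow\R^d$, and use \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=2s$ the upper bound in \eqref{eq:main} says that $\Theta_t\le1$, which holds for all $t$. For $t>2s$ it is \eqref{eq:a} with $u=s$ and with $t-2s$ in place of $t$. The remaining assertions follow from \eqref{eq:main}, \eqref{eq:subexp} and $\Theta_t\le1$.
\end{proof}

\subsection{Eigenfunctions}\label{sec:agmon}

\begin{proof}[Proof of Theorem~\ref{thm:agmon}]
Write $H$ for the operator $-\gen+V$ on $D$, and choose $E+\mu<\lambda'<\Sigma'<\Sigma$. We claim that $H+U\ge\lambda'$ for $U=n\ind_{B(0,n)}$ and some $n$; this is in the spirit of Persson's theorem \cite{Per}. Otherwise there are unit vectors $f_n\in C_c^\infty(D)$ with
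\[
 \form_M(f_n)+n\int_{B(0,n)}f_n^2<\lambda'.
\]
Then $f_n\to0$ weakly. The spectral projection of $H$ on $[0,\Sigma']$ has finite rank, so $\liminf\form_M(f_n)\ge\Sigma'$. This contradiction proves the claim.

Let $M'$ be the functional associated with $D$ and $V+U$. Since $(H+U-E)\ph=U\ph$ and $\lambda_{M'}>E+\mu$, inequality \eqref{eq:dom} gives
\[
 |\ph|=\Bigl|\int_0^\infty e^{Et}P_t^{M'}(U\ph)\,dt\Bigr|\le C\int_0^\infty e^{-\mu t}P_t|U\ph|\,dt .
\]
The function $\ph=e^{Es}P_s^M\ph$ is bounded, because $p_s\in L^2$. The function $U$ is bounded with bounded support, and $p_s$ is continuous and positive. Hence $|U\ph|\le C'p_s$, and $P_t|U\ph|\le C'p_{s+t}$.
\end{proof}

\section{L\'evy processes with doubling return density}\label{sec:doubling}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
For $t>2s$, apply \eqref{eq:a} with $t-2s$ in place of $t$ and with $u=t+s$. The free kernel is then $p_{2t}$, and
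\[
 \frac{\varrho(t+s)}{\varrho(3t/2)^2}\le\frac{\varrho(t)}{\varrho(2t)^2}\le\frac{K^2}{\varrho(t)}.
\]
This proves \eqref{eq:kernel} for $t>2s$. For $s\le t\le2s$ it follows from $p_t\le Kp_{2t}$, a consequence of \eqref{eq:mono}. Similarly, \eqref{eq:b} with $t-s$ in place of $t$ and $u=t+s$ gives \eqref{eq:survival} for $t>s$. The case $t=s$ is trivial.
\end{proof}

The rest of this section proves the lower bounds in Theorem~\ref{thm:optimal}. We first build, for each dyadic time, a potential whose ground state has comparable $L^2$ mass on the smallest and the largest spatial scale. We then replace the potential by holes and place the resulting sets far apart.

Replacing $X_t$ by $X_{t/\lambda}$, we assume that $\lambda=1$. Thus \eqref{eq:doubling} holds for $t\ge1$. The letters $c$ and $C$ denote positive constants which depend only on $K$.

\subsection{Ground states}
Let $h$ be a positive, bounded, continuous function in the $L^2$ domain of $\gen$. Suppose that $\gen h=Wh$ with $W$ bounded and continuous. If $f=Fh\in L^2$, then
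\begin{equation}\label{eq:gsr}
 \form(f)+\int Wf^2=\lim_{\delta\to0^+}\frac1{2\delta}\iint(F(x)-F(y))^2h(x)h(y)\,P_\delta(x,dy)\,dx=:\form_h(F).
\end{equation}
Indeed, the expression under the limit equals
\[
 \frac{\langle f,f-P_\delta f\rangle}{\delta}+\int f^2\,\frac{P_\delta h-h}{\delta h}.
\]
From $P_\delta h-h=\int_0^\delta P_u(Wh)\,du$ and Gronwall's lemma, $(P_\delta h-h)/(\delta h)$ is bounded uniformly in $\delta\le1$ and tends pointwise to $W$.

By \eqref{eq:gsr}, the operator $-\gen+W$ is nonnegative, and it annihilates $h$. The same formula shows that $\form_h(F)$ is increasing in $h$ and homogeneous of degree two in $h$.

For $s\ge1$ define
\[
 \chi_s=\frac1s\int_0^\infty e^{-u/s}P_ur_s\,du,\qquad\pi_s=\frac{r_s^3}{\int r_s^3},
\]
and write $\pi_s(F)=\int F\pi_s$. For $u\le s$, \eqref{eq:mono} and doubling give $P_ur_s\ge r_s/K$. Using also \eqref{eq:norms}, we obtain
\begin{equation}\label{eq:chi}
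 \frac{r_s}{2K}\le\chi_s\le1,\qquad\|\chi_s\|_2^2\le\|\chi_s\|_1=\frac1{\varrho(s)} .
\end{equation}
The resolvent equation reads $\gen\chi_s=(\chi_s-r_s)/s$. So $W_s=\gen\chi_s/\chi_s$ is continuous, and
\begin{equation}\label{eq:W}
 -2K/s\le W_s\le1/s .
\end{equation}
Finally, $(\int r_s^2)^2\le\int r_s\int r_s^3$, which together with \eqref{eq:norms} gives
\begin{equation}\label{eq:pi}
 \pi_s\le K^2\varrho(s)\,r_s^3 .
\end{equation}

\begin{lemma}\label{lem:poincare}
If $s\ge2$ and $F\chi_s\in L^2$, then
\[
 |\pi_s(F)-\pi_{s/2}(F)|^2\le Cs\,\varrho(s)\,\form_{\chi_s}(F).
\]
\end{lemma}

\begin{proof}
Let $H=-\gen+W_s$, and let $k$ be the kernel of $e^{-sH}$. By the Feynman--Kac formula, \eqref{eq:W} and \eqref{eq:mono},
\[
 k(x,y)\ge e^{-1}p_s(x-y)\ge e^{-1}\varrho(s)\,r_s(x)^2r_s(y)^2 .
\]
Put $f=F\chi_s$. The spectral theorem, the identity $e^{-sH}\chi_s=\chi_s$ and \eqref{eq:chi} give
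\begin{align*}
 s\,\form_{\chi_s}(F)\ge\langle f,f-e^{-sH}f\rangle
 &=\frac12\iint(F(x)-F(y))^2\chi_s(x)\chi_s(y)k(x,y)\,dx\,dy\\
 &\ge c\,\varrho(s)\iint(F(x)-F(y))^2r_s(x)^3r_s(y)^3\,dx\,dy .
\end{align*}
By \eqref{eq:pi}, \eqref{eq:mono} and doubling, both $\pi_s$ and $\pi_{s/2}$ are at most $K^3\varrho(s)r_s^3$. It remains to note that, by Jensen's inequality,
\[
 |\pi_s(F)-\pi_{s/2}(F)|^2\le\iint(F(x)-F(y))^2\pi_s(x)\pi_{s/2}(y)\,dx\,dy .\qedhere
\]
\end{proof}

\subsection{An extremal potential for one time scale}

\begin{lemma}\label{lem:scale}
There is $T_0\ge1$, depending only on $K$, with the following property. For each $n\ge0$ and $T=2^nT_0$ there are a continuous function $W$, with $|W|\le1$ and $H=-\gen+W\ge0$, and a bounded probability density $g$, such that
\begin{equation}\label{eq:scale}
 \langle g,e^{-tH}\ind\rangle\ge c\Bigl(\frac{\varrho(1)}{\varrho(t)}\Bigr)^{1/2},\qquad\langle g,e^{-tH}g\rangle\ge c\,\varrho(1),\qquad T\le t\le2T.
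\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} The ground state.

For $0\le j\le n$ let $s_j=2^{j+1}K$ and $\theta_j=2^{-\min\{j,n-j\}/4}$. Set
\[
 h=\sum_{j=0}^n\theta_j\,\varrho(s_j)^{1/2}\chi_{s_j},\qquad W=\frac{\gen h}{h}.
\]
At each point, $W$ is a convex combination of the $W_{s_j}$. So $|W|\le1$ by \eqref{eq:W}, and $H\ge0$ by \eqref{eq:gsr}. By \eqref{eq:chi}, $\|h\|_2\le\sum\theta_j\le C$.

Put $g_j=\pi_{s_j}/h$. For $j\in\{0,n\}$ we have $\theta_j=1$, so \eqref{eq:chi} and \eqref{eq:pi} give $g_j\le C\varrho(s_j)^{1/2}r_{s_j}^2$. Hence
\begin{equation}\label{eq:g}
 \|g_0\|_2\le C,\qquad\|g_0\|_1\le C\varrho(s_0)^{-1/2},\qquad\|g_n\|_\infty\le C\varrho(s_n)^{1/2}.
\end{equation}

\textbf{Step 2:} Comparing the extreme scales.

Let $Fh\in L^2$. Since $h\ge\theta_j\varrho(s_j)^{1/2}\chi_{s_j}$, we have $\theta_j^2\varrho(s_j)\form_{\chi_{s_j}}(F)\le\form_h(F)$. Lemma~\ref{lem:poincare} now yields
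\begin{equation}\label{eq:chain}
 |\pi_{s_n}(F)-\pi_{s_0}(F)|\le C\sum_{j=1}^n\frac{\sqrt{s_j}}{\theta_j}\,\form_h(F)^{1/2}\le C\sqrt{s_n}\,\form_h(F)^{1/2},
\end{equation}
because $\sqrt{s_j}/\theta_j\le2^{-(n-j)/4}\sqrt{s_n}$.

\textbf{Step 3:} Mass reaches the largest scale.

Take $f=e^{-tH}g_0$ and $F=f/h$, so that $\pi_{s_j}(F)=\langle g_j,f\rangle$. By the spectral theorem and $Hh=0$,
\[
 \form_h(F)=\langle f,Hf\rangle\le\frac{\|g_0\|_2^2}{t}\le\frac Ct,\qquad\langle g_0,f\rangle\ge\frac{\langle g_0,h\rangle^2}{\|h\|_2^2}=\frac1{\|h\|_2^2}\ge c .
\]
By \eqref{eq:chain}, there is $N=N(K)\ge1$ such that $\langle g_n,f\rangle\ge c/2$ whenever $t\ge Ns_n$. For such $t$, \eqref{eq:g} gives
\[
 \langle g_0,e^{-tH}\ind\rangle=\int f\ge c\,\varrho(s_n)^{-1/2}.
\]
Put $T_0=Ns_0$ and $g=g_0/\|g_0\|_1$. Then \eqref{eq:scale} follows from \eqref{eq:g}, since doubling gives $\varrho(s_0)\ge c\varrho(1)$ and $\varrho(s_n)\le C\varrho(2T)$.
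\end{proof}

\subsection{From potentials to holes}
We use the following standard facts; see \cite[Sections~2.1 and~4.2]{FOT} and \cite[Section~II.2]{Ber}. Let $q>0$, and let $\sigma$ be the hitting time of a compact set. The function $e(x)=\ex^xe^{-q\sigma}$ minimizes $\form(f)+q\|f\|_2^2$ among functions that are at least $1$ quasi-everywhere on that set. The minimum is the capacity $\cpc_q$ of the set, and $\cpc_q=q\int e$.

\begin{lemma}\label{lem:holes}
Assume that $\int(1+\Psi)^{-1}=\infty$. Let $M$ correspond to an open ball $B$ and a continuous $V\ge0$ on $\R^d$. There are open sets $D_k\subseteq B$ such that $\liminf\lambda_{D_k}\ge\lambda_M$ and $P_t^{D_k}\to P_t^M$ strongly on $L^2(\R^d)$, locally uniformly in $t>0$.
\end{lemma}

\begin{proof}
We may assume that $V$ has compact support. Let $O_k$ be the closed ball of radius $1/k$ about $0$. Let $c_k=\cpc_1(O_k)>0$, and let $e_k$ be the corresponding minimizer.

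\textbf{Step 1:} Capacities.

Define $f_R$ by $\hat f_R=\ind_{B(0,R)}/(1+\Psi)$. Then $\form(f_R)+\|f_R\|_2^2=f_R(0)$, which tends to $\infty$ with $R$. Testing with $2f_R/f_R(0)$ gives $\limsup c_k\le4/f_R(0)$. Hence $c_k\to0$.

Since $|\hat e_k|\le c_k$ and $\form(e_k)\le c_k$, for every $N>0$ we have
\[
 \|e_k\|_2^2\le|\{\Psi\le N\}|\,c_k^2+c_k/N .
\]
So $\|e_k\|_2^2=o(c_k)$. For $q\ge1$ we have $c_k\le\cpc_q(O_k)\le c_k+(q-1)\|e_k\|_2^2$, and thus $\cpc_q(O_k)/c_k\to1$.

\textbf{Step 2:} A law of large numbers for the sausage.

For a time interval $I$ let $S_k(I)=\bigcup_{u\in I}(X_u+O_k)$, and let $w_k(t)=\ex|S_k([0,t])|$. Then $w_k(t)=\int\pr^x(\sigma\le t)\,dx$, where $\sigma$ is the hitting time of $O_k$. Hence
\[
 \int_0^\infty e^{-qt}w_k(t)\,dt=q^{-2}\cpc_q(O_k).
\]
By Step~1 and the continuity theorem for Laplace transforms, $w_k(t)/c_k\to t$ for all $t>0$. Apply the strong Markov property at the time when the first of two given points is covered, and integrate over both points. This gives $\ex|S_k([0,t])|^2\le2w_k(t)^2$.

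Divide $[0,t]$ into $N$ equal intervals $I_j$. The variables $|S_k(I_j)|$ are independent and identically distributed. Their sum has mean $(t+o(1))c_k$ and variance at most $(2t^2/N+o(1))c_k^2$. The overlap
\[
 \sum_j|S_k(I_j)|-|S_k([0,t])|
\]
is nonnegative and has mean $o(c_k)$. As $N$ is arbitrary, $|S_k([0,t])|/c_k\to t$ in probability. The same then holds for every interval.

Up to the overlap, the integral of $V$ over $S_k([0,t])$ is the sum of its integrals over the sets $S_k(I_j)$. By uniform continuity of $V$, up to an error tending to zero in probability, $c_k^{-1}\int_{S_k([0,t])}V$ therefore lies between the lower and upper Darboux sums of $u\mapsto V(X_u)$ for the partition $(I_j)$. This function is c\`adl\`ag, so letting $N\to\infty$ we get
\begin{equation}\label{eq:lln}
 \frac1{c_k}\int_{S_k([0,t])}V(z)\,dz\longrightarrow\int_0^tV(X_u)\,du\qquad\text{in probability.}
\end{equation}

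\textbf{Step 3:} Random holes.

Let $(z_i)$ be a Poisson point process with the finite intensity $c_k^{-1}V(z)\,dz$, independent of $X_t$, and write $\mathbf E$ for its expectation. Let $D_k=B\setminus\bigcup_i(z_i+O_k)$. For $f\in L^2$,
\[
 \mathbf EP_t^{D_k}f(x)=\ex^x\Bigl[f(X_t)\exp\Bigl(-\frac1{c_k}\int_{S_k([0,t])}V\Bigr)\ind_{\{\tau_B>t\}}\Bigr].
\]
By \eqref{eq:lln} and domination by $P_t|f|$, this tends to $P_t^Mf$ in $L^2$. Consequently
\[
 \mathbf E\|P_1^{D_k}f-P_1^Mf\|_2^2=\langle\mathbf EP_2^{D_k}f,f\rangle-2\langle\mathbf EP_1^{D_k}f,P_1^Mf\rangle+\|P_1^Mf\|_2^2\to0 .
\]
Using a countable dense set of $f$, we can pass to a subsequence and fix realizations such that $P_1^{D_k}\to P_1^M$ strongly. Now $P_t^{D_k}=(P_1^{D_k})^t$, and the functions $z\mapsto z^t$ form a compact subset of $C[0,1]$ when $t$ ranges over a compact subset of $(0,\infty)$. Polynomial approximation gives the asserted convergence.

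\textbf{Step 4:} The bottom of the spectrum.

Suppose that $\lambda_{D_k}\to\lambda_*<\infty$ along a subsequence. Choose unit vectors $f_k\in C_c^\infty(D_k)$ with $\form(f_k)\to\lambda_*$. They are supported in $B$, and $\Psi\to\infty$ at infinity. So a further subsequence converges in $L^2$ to a unit vector $f$. By Jensen's inequality, $\langle f_k,P_1^{D_k}f_k\rangle\ge e^{-\form(f_k)}$. In the limit,
\[
 e^{-\lambda_M}\ge\langle f,P_1^Mf\rangle\ge e^{-\lambda_*}.\qedhere
\]
\end{proof}

\subsection{Gluing the time scales}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $T_n=2^nT_0$. Take $W$ and $g$ from Lemma~\ref{lem:scale} with $T=T_n$, and put $V_n=W+1+2/T_n$. Then $0\le V_n\le4$ and $-\gen+V_n\ge1+2/T_n$.

Killing outside a ball $B$ does not lower the bottom of the spectrum. For $t\le2T_n$ it changes the semigroup, applied to a bounded function $f$, by at most $\|f\|_\infty\pr^x(\tau_B\le2T_n)$ at the point $x$. This tends to zero as $B\uparrow\R^d$. Taking for $D_n$ a large ball, we obtain from \eqref{eq:scale} a functional $M_n$ with $\lambda_{M_n}\ge1+1/T_n$ and
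\begin{equation}\label{eq:piece}
 \|P_t^{M_n}\|_{\infty\to\infty}\ge ce^{-t}\Bigl(\frac{\varrho(1)}{\varrho(t)}\Bigr)^{1/2},\qquad\|P_t^{M_n}\|_{1\to\infty}\ge ce^{-t}\varrho(1)
\end{equation}
for $T_n\le t\le2T_n$. If $\int(1+\Psi)^{-1}=\infty$, then Lemma~\ref{lem:holes}, applied to the functions $\ind_B$ and $g$, gives the same conclusions with a bounded open set $D_n$ and $V_n=0$. This condition holds for $d\ge2$, because $\Psi(\xi)=O(|\xi|^2)$ at infinity.

Let $\eps_n^2=2^{-n-1}/T_n$. Translate the pairs $(D_n,V_n)$ one after another so that, for $n\ne l$, the distance $R_{nl}$ between $D_n$ and $D_l$ satisfies
\[
 R_{nl}\ge1,\qquad\nu(\{|z|\ge R_{nl}\})\le\eps_n\eps_l .
\]
Let $D=\bigcup D_n$, and let $V=V_n$ on $D_n$. Every $f\in C_c^\infty(D)$ is a finite sum of functions $f_n\in C_c^\infty(D_n)$. For $n\ne l$,
\[
 |\form(f_n,f_l)|=\Bigl|\iint f_n(x)f_l(x+z)\,\nu(dz)\,dx\Bigr|\le\eps_n\eps_l\|f_n\|_2\|f_l\|_2 .
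\]
Since $\sum\eps_n^2T_n=1$, the Cauchy--Schwarz inequality gives
\[
 \form_M(f)\ge\sum_n\Bigl(1+\frac1{T_n}\Bigr)\|f_n\|_2^2-\Bigl(\sum_n\eps_n\|f_n\|_2\Bigr)^2\ge\|f\|_2^2 .
\]
Thus $\lambda_M\ge1$.

As $P_t^M\ge P_t^{M_n}$, the bounds \eqref{eq:piece} hold for $P_t^M$ and all $t\ge T_0$. Both norms are nonincreasing in $t$, so the bounds extend to $t\ge1$ with a smaller $c$. Comparing them with Theorem~\ref{thm:doubling} as $t\to\infty$ shows that $\lambda_M=1$. That theorem, with $s=1$, also supplies the matching upper bounds.
\end{proof}

\section{Examples}\label{sec:examples}

Below, $D$ and $V$ are arbitrary unless specified, and $\lambda=\lambda_M$.

\begin{example}[Stable processes]
Let $X_t$ be a nondegenerate symmetric $\alpha$-stable process, $0<\alpha\le2$, with any spectral measure. Then $\varrho(t)=\varrho(1)t^{-d/\alpha}$ and $K=2^{d/\alpha}$. For $\lambda t\ge1$, Theorem~\ref{thm:doubling} gives
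\[
 P_t^M\ind(x)\le e\,2^{d/\alpha}(\lambda t)^{d/(2\alpha)}e^{-\lambda t}.
\]
If $d\ge2$ or $\alpha\le1$, this order is attained by $\sup_x\pr^x(\tau_D>t)$ for some open set $D$. In the isotropic case with $\alpha<2$, the killed kernel has a density satisfying
\[
 p_t^M(x,y)\le C(\lambda t)^{d/\alpha}e^{-\lambda t}\min\Bigl\{t^{-d/\alpha},\frac t{|x-y|^{d+\alpha}}\Bigr\},\qquad\lambda t\ge1,
\]
and every eigenfunction below the essential spectrum is $O(|x|^{-d-\alpha})$.
\end{example}

\begin{example}[Several particles]
Let $-\gen=\sum_{i=1}^N(-\Delta_{x_i})^{\alpha_i/2}$ on $(\R^n)^N$, with $0<\alpha_i<2$. For $N\ge2$ the L\'evy measure is singular. The optimal correction to the survival probability is $t^\beta$ with $\beta=\frac n2\sum_i\alpha_i^{-1}$. Theorem~\ref{thm:agmon} applies, after adding a constant, to any locally bounded potential that is bounded below. It shows that eigenfunctions below the essential spectrum satisfy
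\[
 |\ph(x_1,\dots,x_N)|\le C\prod_{i=1}^N(1+|x_i|)^{-n-\alpha_i}.
\]
\end{example}

\begin{example}[Finite variance]
If $X_t$ has finite variance, then $\varrho(t)\asymp t^{-d/2}$ for large $t$. So the Brownian correction $t^{d/4}$ is valid. For relativistic, tempered and truncated stable processes, $\varrho(t)$ is finite for all $t>0$, and Theorem~\ref{thm:optimal} shows that this correction is optimal for every $\lambda>0$.
\end{example}

\begin{example}[No doubling]
Let $Q=I$ and $\nu(dz)=|z|^{-d}(\log|z|)^{-1-\beta}\ind_{\{|z|>e\}}\,dz$, where $\beta>0$. Then $\Psi(\xi)\asymp(\log(1/|\xi|))^{-\beta}$ near $0$, and $\log(1/\varrho(t))\asymp t^{1/(1+\beta)}$ for large $t$. By Theorem~\ref{thm:main}, $\Theta_t\le\exp(-\lambda t+Ct^{1/(1+\beta)})$ for large $t$. For bounded $D$ the reverse inequality holds with another positive constant.
\end{example}

\begin{example}[No density]
The hypothesis on $\varrho$ cannot simply be dropped. Let $X_t$ be a compound Poisson process with an atomless jump law, $D=\R^d$ and $V=\ind_{\R^d\setminus\{0\}}$. Then $\lambda=1$. However, $P_t^M(0,\{0\})=P_t(0,\{0\})>0$, so $\Theta_t=1$ for all $t$.
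\end{example}

\end{document}
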